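\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent\textit{Proof. }}{\hfill$\Box$\medskip\par}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\db}{\mathbf{db}}
\newcommand{\ACQ}{\mathbf{ACQ}}
\newcommand{\tu}[1]{\mathbf{#1}}
\newcommand{\mm}[1]{\langle #1\rangle}
\newcommand{\br}{\underline{\mathrm{R}}}
\newcommand{\dg}{\trianglerighteq}

\begin{document}

\title{The cost per answer of acyclic conjunctive queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the cost of evaluating an acyclic conjunctive query $Q$ depends on the size $N$ of the database and on the number $t$ of answers. Durand and Grandjean proved the bound $f(|Q|)\cdot N\cdot t$ for queries with inequalities or with restricted comparisons. For every $\varepsilon>0$, we lower it to
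\[
f_\varepsilon(|Q|)\cdot\bigl(N\,t^{7/9+\varepsilon}+t\log^3 t\bigr)
\]
with a deterministic algorithm. The answers can also be enumerated in lexicographic order with delay $O(\log^3N)$, after preprocessing in time $O(N^{9/2+\varepsilon})$. The best exponent known for polylogarithmic delay was $17.42$, even without inequalities.

The main ingredient is a result on matrices. For every $\gamma<1/2$, an $n\times n^\gamma$ matrix can be multiplied by an $n^\gamma\times n$ matrix in $O(n^2\log^2n)$ operations. A polylogarithmic overhead was known only up to Coppersmith's exponent $0.172\ldots$
\end{abstract}

\tableofcontents

\section{Introduction}

Acyclic conjunctive queries are the basic tractable class of database theory. Such a query may have many more answers than the database has tuples, so its complexity is measured in terms of both the database size $N$ and the number $t$ of answers. The query is treated as a parameter.

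Yannakakis' algorithm~\cite{Yan81} takes time $O(Nt)$. Papadimitriou and Yannakakis~\cite{PY99} allowed inequalities $x\ne y$ at the price of a factor $\log^2N$. Durand and Grandjean~\cite{DG06} removed this factor. They also treated a restricted use of comparisons $x<y$, and showed that the answers can be enumerated with linear delay. Inequalities in more general queries are studied in~\cite{KMRS14,ANOS19}.

These bounds charge one pass over the database to each answer, and much later work aims at paying less. Free-connex queries have constant delay after linear preprocessing~\cite{BDG07}. For all acyclic queries, Hu~\cite{Hu25} obtained time $O(Nt^{1-1/w}+t)$, where $w$ is the free-connex fractional hypertree width (see also~\cite{DZFK24,ZDFK26}). This gain vanishes as $w$ grows. The closest work to ours is by Bringmann, Fischer and Wang~\cite{BFW26}. They list the answers in time $\widetilde O(N^{17.42}+t)$, and enumerate them with polylogarithmic delay after preprocessing in time $\widetilde O(N^{17.42})$. For stars their exponent is $11.61$. They also show, under the combinatorial $k$-clique hypothesis, that any exponent independent of the query requires fast matrix multiplication.

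The number $17.42$ comes from Coppersmith's algorithm~\cite{Cop82,Wil14}, which computes an $n\times n^\gamma\times n$ product in time $\widetilde O(n^2)$ for $\gamma\le0.17227$. The known algorithms for larger $\gamma$ take time $n^{2+o(1)}$; see~\cite{RKW26} for a recent account, and~\cite{OBC26} for sharp rank bounds inside Coppersmith's range. In particular Uzna\'nski~\cite{Uzn26}, extending the proof of $\omega\le9/4$ in~\cite{Ope26}, reached $\gamma=1/2$. Using such algorithms in~\cite{BFW26} lowers the exponent, but the guaranteed cost per answer becomes $N^{o(1)}$ instead of polylogarithmic.

In this paper, we show that one does not have to choose. Section~\ref{sec:thin} proves that the overhead is only $\log^2n$ throughout the interior of Uzna\'nski's range (Theorem~\ref{thm:thin}). After a hashing lemma in Section~\ref{sec:hash}, Section~\ref{sec:main} gives the main result: acyclic queries with inequalities and restricted comparisons can be evaluated in time $O(Nt^{7/9+\varepsilon}+t\log^3t)$ (Theorem~\ref{thm:main}). This is never worse than $O(Nt)$, and it replaces the exponent $17.42$ by $9/2+\varepsilon$. Section~\ref{sec:enum} derives enumeration with delay $O(\log^3N)$, in lexicographic order and in polynomial space.

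Our methods owe much to earlier work. The separation of a shared leg, the two degenerations of polynomial multiplication and the growth argument built on them come from~\cite{Ope26,Uzn26}. We prove them again because we need to count their outputs. What is new is that the whole construction can keep a fraction $1-o(1)$ of the outputs, and that a single identity with this property can be iterated with only a constant total loss. On the query side, we use a balanced cut of the tree, as in~\cite{BFW26}. We hash a sparse output into a dense table and refine its support gradually, as is done for sparse matrix products in~\cite{Pag13,ABFK24}.

\section{Preliminaries}

\subsection{Queries}

A conjunctive query $Q(y_1,\dots,y_k)$ is an existentially quantified conjunction of relational atoms. It is \emph{acyclic} if its atoms are the nodes of a \emph{join tree}, that is, a tree in which the atoms containing any given variable form a subtree. We allow two further kinds of conjuncts:
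\begin{itemize}
\item inequalities $x\ne x'$, without restriction;
\item comparisons $x<x'$ or $x\le x'$, either inside one relational atom or between the two ends of an edge of the join tree, with at most one comparison per edge.
\end{itemize}
Call this class $\ACQ^{\ne,+}$. It contains the classes $\ACQ$, $\ACQ^{\ne}$ and $\ACQ^+$ of~\cite{DG06}. Adding unary atoms if necessary, we assume that every variable occurs in a relational atom.

\subsection{Model of computation}

Write $[n]=\{1,\dots,n\}$. The database $\db$ has size $N$, and its domain is a subset of $[N]$ with the usual order. The number of answers is $t$; if there is none, we put $t=1$. We use a RAM with unit-cost arithmetic on registers of $O(\log N)$ bits. All algorithms are deterministic. Hidden constants may depend on $|Q|$ and on a fixed $\varepsilon>0$, which we may assume small.

\subsection{Tensors}

We recall standard notions, for which see~\cite{BCS97}. A \emph{tensor} $T$ is a trilinear form over $\Q$ in three sets of variables, its \emph{legs} $X,Y,Z$. The coefficients of the $Z$-variables are bilinear forms, called the \emph{outputs} of $T$. Their number is $|T|$. In the tensors we name, the outputs are linearly independent.

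Write $T\dg T'$ if linear substitutions on the three legs, with coefficients in $\Q(\xi)$, turn $T$ into $T'+O(\xi)$. By truncation, the coefficients can be taken to be Laurent polynomials. This relation, \emph{degeneration}, is transitive and compatible with $\oplus$ and $\otimes$. Let $\mm m=\sum_{i\le m}x_iy_iz_i$. The \emph{border rank} $\br(T)$ is the least $m$ such that $\mm m\dg T$. It is at least $|T|$.

The product of a $p\times d$ matrix by a $d\times q$ matrix is the tensor $\mm{p,d,q}$, which has $pq$ outputs. The three \emph{dot products} are
\[
E_X(K)=\mm{1,1,K},\qquad E_Y(K)=\mm{K,1,1},\qquad E_Z(K)=\mm{1,K,1}.
\]
A \emph{sum along the leg $\ell$}, written $T_1\boxplus\dots\boxplus T_m$, is a sum of tensors that share their variables on $\ell$ and have disjoint variables on the other two legs.

\section{Thin matrix products}\label{sec:thin}

We first find a thin matrix product whose border rank is very close to its number of outputs. We then turn this one identity into an algorithm.

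\subsection{Products of polynomials}

The tools of this subsection are those of~\cite{Ope26,Uzn26}. Let
\[
P(e,j)=\sum_{0\le g<e,\ 0\le i<j}u_g\,v_i\,w_{g+i},
\]
where $u,v,w$ stand for the legs $X,Y,Z$ in any order. By evaluation and interpolation, $\br(P(e,j))\le e+j-1$. Let $P^*(e,j)$ be the same tensor with the legs $v$ and $w$ exchanged.

\begin{lemma}\label{lem:sep}
If $T=T_0\boxplus\dots\boxplus T_{m-1}$ along $\ell$, then for all $K\ge1$,
\[
\mm{m+K-1}\otimes T\ \dg\ (T_0\oplus\dots\oplus T_{m-1})\otimes E_\ell(K).
\]
\end{lemma}

\begin{proof}
It suffices to degenerate $P(m,K)\otimes T$, with $u=\ell$. A variable of this tensor is a variable of $T$ together with an index $g$, $i$ or $l$, according to its leg. In every term, $l=g+i$. Multiply the variables on the shared leg by $\xi^{g^2}$. Multiply the variables of $T_h$ on the other two legs by $\xi^{h^2+2hi}$ and $\xi^{-2hl}$ respectively. A term coming from $T_h$ is then multiplied by $\xi^{(g-h)^2}$. The terms that survive have $g=h$ and $l=h+i$, and they form the required tensor.
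\end{proof}

\begin{lemma}\label{lem:poly}
The following degenerations hold, with sums along $u$ and with each summand given up to isomorphism. They preserve the number of variables on every leg.
\begin{enumerate}
\item $P(e,j)\otimes E_u(2)\dg P(e,j+1)\boxplus P(e,j-1)$, for $j\ge2$.
\item $P(e,2j+j'+e-1)\dg P(e,j)\boxplus P^*(e,j')\boxplus P(e,j)$, for $j,j'\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The left side multiplies a pair $(f_0,f_1)$ of polynomials in $s$, of degree less than $j$, by a polynomial of degree less than $e$. The map $(f_0,f_1)\mapsto f_0+sf_1$ is onto the polynomials of degree less than $j+1$. Its kernel consists of the pairs $(-sf,f)$ with $\deg f<j-1$. The same holds on the space of results, with $e+j-1$ in place of $j$, and multiplication commutes with these maps. So the tensor is block triangular, with diagonal blocks $P(e,j+1)$ on the quotients and $P(e,j-1)$ on the kernels. Scaling the two quotient spaces by $\xi$ and $\xi^{-1}$ removes the third block.

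2. Cut the $v$-indices into consecutive intervals of lengths $j$, $j'+e-1$, $j$. Cut the $w$-indices into intervals of lengths $j+e-1$, $j'$, $j+e-1$. The three diagonal blocks are the three summands, the middle one with its $u$-variables in reverse order. Every other term joins a middle $v$-variable to an outer $w$-variable. Multiply the middle $v$-variables by $\xi$ and the middle $w$-variables by $\xi^{-1}$.
\end{proof}

Assigning the legs gives three families of \emph{basic tensors}:
\[
\begin{array}{lll}
A(a,h)=P(a,h)&\text{with }(u,v,w)=(X,Z,Y),& |A(a,h)|=h,\\
B(b,h)=P(b,h)&\text{with }(u,v,w)=(Y,Z,X),& |B(b,h)|=h,\\
C(a,b)=P(a,b)&\text{with }(u,v,w)=(X,Y,Z),& |C(a,b)|=a+b-1.
\end{array}
\]
The other three assignments give the same families, since $P$ is symmetric in its first two legs.

\subsection{Keeping almost all the outputs}

Consider formal real combinations of four symbols $\tu m,\tu r,\tu i,\tu c$ (multiplicity, rows, inner dimension, columns) and of one symbol $[T]$ for each basic tensor $T$. For the trivial tensor we put $[P(1,1)]=0$.

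\begin{definition}
Let $(\mathcal T_L)$ be a sequence of tensors of the form
\[
\mathcal T_L=S_L\otimes\mm{m_L}\otimes\mm{p_L,d_L,q_L}\otimes\bigotimes_T T^{\otimes n_{T,L}},
\]
where $T$ ranges over a fixed finite set of basic tensors, and $S_L$ is any tensor with $e^{o(L)}$ independent outputs. Its \emph{profile} is the limit, if it exists, of
\[
\frac1L\Bigl(\ln m_L\cdot\tu m+\ln p_L\cdot\tu r+\ln d_L\cdot\tu i+\ln q_L\cdot\tu c+\sum_Tn_{T,L}[T]\Bigr).
\]
A profile is \emph{tight} if some sequence with this profile satisfies $\br(\mathcal T_L)\le(1+o(1))|\mathcal T_L|$.
\end{definition}

Sums and positive multiples of tight profiles are tight, by taking tensor products and by reindexing. The profiles $\tu m$, $\tu r$, $\tu c$ and $[C(a,b)]$ are tight.

Put $\tu e_X=\tu c$, $\tu e_Y=\tu r$, $\tu e_Z=\tu i$, and $[T\otimes E_\ell(2)]=[T]+\ln2\cdot\tu e_\ell$. Let $T\dg T_1\boxplus\dots\boxplus T_j$ be a degeneration of Lemma~\ref{lem:poly}, along $\ell$. If $\ell\ne Z$, let $\pi_h=|T_h|/|T|$. If $\ell=Z$, let $\pi$ be any probability vector with positive entries. With $H=-\sum_h\pi_h\ln\pi_h$, we call
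\[
\Delta=\sum_h\pi_h[T_h]+H\tu e_\ell-[T]
\]
a \emph{move}.

\begin{lemma}\label{lem:move}
Let $\tu k$ be tight and $\lambda>0$. Suppose that $\tu k$ strictly exceeds $\lambda([T]+H\tu m)$ in every coordinate where the latter is nonzero. Then $\tu k+\lambda\Delta$ is tight.
\end{lemma}

\begin{proof}
By scaling, assume $\lambda=1$. The power $T^{\otimes L}$ degenerates to a sum along $\ell$, with one summand $T_{h_1}\otimes\dots\otimes T_{h_L}$ for each word $h_1\dots h_L$. Keep the words whose letter frequencies are within $L^{-1/3}$ of $\pi$. Their number is $m=e^{HL+o(L)}$. We apply Lemma~\ref{lem:sep} to them, with the following choice of $K$.
\begin{itemize}
\item If $\ell\ne Z$, take $K=Lm$. By the law of large numbers, the kept words carry $(1-o(1))|T|^L$ outputs. The result has $K$ times as many.
\item If $\ell=Z$, take $K=\lceil m/L\rceil$. Every word has all $|T|^L$ outputs, so the result has $m|T|^L$ outputs.
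\end{itemize}
In both cases $K=e^{HL+o(L)}$, and the result has a fraction $1-o(1)$ of the number of outputs of $\mathcal A_L=\mm{m+K-1}\otimes T^{\otimes L}$.

Group the words by their letter counts. There are polynomially many groups, each of size $e^{HL+o(L)}$. Let $m_0$ be the smallest size. Round every size down to a multiple of $m'=\lceil m_0/L\rceil$; this loses at most a fraction $1/L$ of the outputs. Now factor out $\mm{m'}$, $E_\ell(K)$ and $\lfloor(\pi_h-L^{-1/3})L\rfloor$ copies of each $T_h$. The remaining factor has $e^{o(L)}$ outputs. Thus $\mathcal A_L$, of profile $[T]+H\tu m$, degenerates to a sequence $\mathcal B_L$ of profile $[T]+H\tu m+\Delta$, with $|\mathcal B_L|\ge(1-o(1))|\mathcal A_L|$.

Let $\mathcal T_L$ witness that $\tu k$ is tight. Round its multiplicity and its matrix dimensions down to multiples of those of $\mathcal A_L$. By the hypothesis, this loses a fraction $o(1)$ of the outputs, and $\mathcal A_L$ is then a factor for large $L$. Replace this factor by $\mathcal B_L$. The border rank does not increase.
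\end{proof}

\begin{proposition}\label{prop:border}
Let $\alpha,\beta>0$ be rational with $\alpha+\beta=1$, let $0<\delta<\alpha\beta$, and let $\eta>0$. There are integers $p_L,d_L,q_L$ such that
\[
\br(\mm{p_L,d_L,q_L})\le(1+o(1))\,p_Lq_L,
\]
and such that $\frac1L(\ln p_L,\ln d_L,\ln q_L)$ has a limit within $\eta$ of $(\alpha,\delta,\beta)$.
\end{proposition}

\begin{proof}
Let $\tau=\alpha\tu r+\delta\tu i+\beta\tu c$. For an integer $n_0$, consider only the basic tensors with parameters at most $4n_0$. Let $\mathcal K$ be the convex cone generated by $\tu r$, $\tu c$, the $[C(a,b)]$ and the moves among these tensors. It has finite dimension.

\medskip\noindent\textit{Step 1: if $n_0$ is large, then $\tau$ lies in the closure of $\mathcal K$.}
Otherwise there is a linear form $V$ with $V\le0$ on $\mathcal K$ and $V(\tau)>0$. Write $V(\tu r)=-\mu$ and $V(\tu c)=-\nu$, so that $\mu,\nu\ge0$. Then $V(\tu i)>0$, and we normalize it to $1$. We have $\alpha\mu+\beta\nu<\delta$. Hence $\mu,\nu\le1$ and
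\[
\kappa:=\alpha\beta-\alpha\mu-\beta\nu>\alpha\beta-\delta>0 .
\]
Define
\[
\varphi_X(T)=|T|\,(V[T]+\nu\ln|T|),\quad
\varphi_Y(T)=|T|\,(V[T]+\mu\ln|T|),\quad
\varphi_Z(T)=e^{V[T]}.
\]
For a move along $\ell$, the inequality $V(\Delta)\le0$ reads $\varphi_\ell(T)\ge\sum_h\varphi_\ell(T_h)$. (For $\ell=Z$, take $\pi_h$ proportional to $e^{V[T_h]}$.) Also, a factor $E_\ell(2)$ doubles $\varphi_\ell$.

Fix $e$ and an assignment of the legs, and put $f(j)=\varphi_u(P(e,j))$ and $f^*(j)=\varphi_u(P^*(e,j))$. By Lemma~\ref{lem:poly}(1), $f$ is concave. By Lemma~\ref{lem:poly}(2), $f(j+\sigma)-f(j)\ge f(j)+f^*(j')$ for $\sigma=e+j+j'-1$. Therefore
\begin{equation}\label{eq:inc}
f(j+1)\ge f(j)+\frac{f(j)+f^*(j')}{e+j+j'-1}
\end{equation}
whenever $j+\sigma\le4n_0$.

Let $n=a+b-1\le n_0$, and let $v_A,v_B,v_C$ be the values of $V$ at $A(a,n)$, $B(b,n)$ and $C(a,b)$. Along $X$ and $Y$, inequality~(\ref{eq:inc}) with denominator $2n$ and the bound $\ln(1+1/n)\le1/n$ give
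\begin{align*}
V[A(a,n+1)]&\ge v_A+\tfrac{v_C-v_A}{2n+2}-\tfrac\nu n,&
V[C(a,b+1)]&\ge v_C+\tfrac{v_A-v_C}{2n+2}-\tfrac\nu n,\\
V[B(b,n+1)]&\ge v_B+\tfrac{v_C-v_B}{2n+2}-\tfrac\mu n,&
V[C(a+1,b)]&\ge v_C+\tfrac{v_B-v_C}{2n+2}-\tfrac\mu n.
\end{align*}
Along $Z$, with $z_A=e^{V[A(a,n+1)]}$ and $z_B=e^{V[B(b,n+1)]}$, it gives
\[
e^{V[A(a+1,n+1)]}\ge z_A+\frac{z_A+z_B}{2n+1},\qquad
e^{V[B(b+1,n+1)]}\ge z_B+\frac{z_A+z_B}{2n+1}.
\]

Start from $a=b=1$ and increase one of $a,b$ by $1$ at each step. Follow a pattern of period $\rho$ in which a fraction $\alpha$ of the steps increase $a$. Let $\tu v_n=(v_A,v_B,v_C)$, so that $\tu v_1=0$. The six inequalities give $\tu v_{n+1}\ge G_n(\tu v_n)$, for a map $G_n$ that is nondecreasing in each argument and commutes with adding the same constant to all coordinates.

Apply $G_n,\dots,G_{n+\rho-1}$ to a bounded vector $(x,y,0)$. Expanding to first order, and using $(1+e^s)/2\ge1+s/2$, we see that its coordinates increase by at least $\frac\rho n(g_A,g_B,g_C)-O(n^{-2})$, where
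\begin{align*}
g_A&=-\tfrac x2-\nu+\alpha\bigl(1+\tfrac{y-x}2\bigr),\\
g_B&=-\tfrac y2-\mu+\beta\bigl(1+\tfrac{x-y}2\bigr),\\
g_C&=\beta\bigl(\tfrac x2-\nu\bigr)+\alpha\bigl(\tfrac y2-\mu\bigr).
\end{align*}
The linear system $g_A=g_B=\kappa$ has determinant $1/2$, so it has a bounded solution $(x,y)$. Since $g_C+\beta g_A+\alpha g_B=2\kappa$ identically, this solution also has $g_C=\kappa$.

By the two properties of $G_n$, the smallest coordinate of $\tu v_n-(x,y,0)$ thus increases by at least $\kappa\rho/n-O(n^{-2})$ in each period. At the ends of the periods we get
\[
V[C(a,b)]\ge(\alpha\beta-\delta)\ln n-O(1),
\]
with a constant independent of $V$ and $n_0$. For large $n_0$, this contradicts $V[C(a,b)]\le0$.

\medskip\noindent\textit{Step 2: $\tau$ is a limit of tight profiles with a fixed finite support.}
There is a tight profile $\tu k_0$ that is positive at $\tu m$ and at all the coordinates used by $\mathcal K$. To get it, start from $\tu m+\tu r+\tu c$ plus sufficiently many $[C(a,b)]$, and apply small multiples of the moves of Lemma~\ref{lem:poly}(2). Along $X$ or $Y$, they create any $A(a,h)$ or $B(b,h)$ from a tensor $C$. Along $Z$, they create $\tu i$ from $A(3,1)$.

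Given $\lambda>0$, choose $\Delta\in\mathcal K$ within $\lambda$ of $\tau$, and so close to $\tau$ that $\lambda\tu k_0+\Delta$ is still positive at those coordinates. Write $\Delta$ as a finite nonnegative combination of generators. Starting from $\lambda\tu k_0$, perform $J$ rounds, each of which adds a fraction $1/J$ of every term. All intermediate profiles lie within $O(1/J)$ of the segment from $\lambda\tu k_0$ to $\lambda\tu k_0+\Delta$. So for large $J$, Lemma~\ref{lem:move} applies to every move, while the other generators are tight themselves. Hence $\lambda\tu k_0+\Delta$ is tight.

\medskip\noindent\textit{Step 3: removing the other factors.}
We now have tensors $S\otimes\mm{p,d,q}$, indexed by $L$, whose border rank is $1+o(1)$ times their number of outputs. Here $\frac1L(\ln p,\ln d,\ln q)$ tends to a point within $O(\lambda)$ of $(\alpha,\delta,\beta)$, and $s=|S|$ is $e^{O(\lambda)L}$.

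Give weights to the $X$- and $Y$-variables of $S$ so that all monomials $x_iy_j$ have different weights. By Gaussian elimination, the span of the outputs has a basis whose lightest monomials are distinct. So $S$ degenerates to a tensor whose outputs are $s$ distinct monomials. Grouped by their $Y$-variable, these form a sum along $X$ of $m\le s$ tensors $\mm{s_j,1,1}$, with $\sum_js_j=s$. Lemma~\ref{lem:sep} with $K=Ls$ gives
\[
\mm{m+K-1}\otimes S\ \dg\ \bigoplus_j\mm{s_j,1,K}\ \dg\ \mm{s,1,K}.
\]
Hence $\br(\mm{ps,d,qK})\le(1+o(1))\,ps\cdot qK$. It remains to take $\lambda$ small.
\end{proof}

\subsection{From one identity to an algorithm}

Taking powers of an identity from Proposition~\ref{prop:border} would raise its small loss to a large power. We avoid this by adding outputs until there is no loss at all. The argument is in the spirit of Coppersmith and Winograd~\cite{CW82}.

\begin{lemma}\label{lem:complete}
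Let $R=\br(\mm{p,d,q})$ and $g=R-pq+pd$. Let $T_0$ be the following tensor. Its first input is a vector $(x,x')\in\Q^g$, where $x$ is a $p\times d$ matrix. Its second input is a $d\times q$ matrix $y$ together with a scalar $y_0$. Its outputs are the entries of $xy$ and of $y_0\cdot(x,x')$. Then $\br(T_0)=|T_0|=pq+g$.
\end{lemma}

\begin{proof}
Write $\odot$ for the coordinatewise product. There are linear maps over $\Q(\xi)$ such that $W_0(U_0x\odot V_0y)=xy+O(\xi)$, where $U_0x$ and $V_0y$ have $R$ coordinates. Add $pd$ coordinates by putting
\[
Ux=(U_0x,x),\qquad Vy=(V_0y,0),\qquad W(z,z')=W_0(z-U_0z').
\]
Then $W(Ux\odot Vy)=xy+O(\xi)$, the map $U$ is injective, and $WU=0$. The map $W$ is onto, so its kernel has dimension $g$. Choose $U'$ such that $(x,x')\mapsto Ux+U'x'$ is an isomorphism onto this kernel. After multiplying $U'$ by a high power of $\xi$, we have $W(U'x'\odot Vy)=O(\xi)$. Let $\Pi$ be a left inverse of the isomorphism, and consider the $R+pd$ products
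\[
z=(Ux+U'x')\odot\bigl(Vy+\xi^{-h}y_0\cdot(1,\dots,1)\bigr).
\]
We have $Wz=xy+O(\xi)$, since $W$ annihilates the term in $y_0$. For large $h$, we also have $\xi^h\Pi z=y_0\cdot(x,x')+O(\xi)$.
\end{proof}

\begin{theorem}\label{thm:thin}
Fix $\varepsilon>0$. Let $r=n^\alpha$ and $c=n^\beta$ be integers, with $\alpha+\beta=1$, and let $1\le D\le n^{\alpha\beta-\varepsilon}$. An $r\times D$ integer matrix can be multiplied by a $D\times c$ integer matrix in $O(n\log^22n)$ operations. If the entries have $b$ bits, all integers used have $O(b+\log n)$ bits.
\end{theorem}

The case $r=c$ is the statement on matrices in the abstract.

\medskip
\begin{proof}
We may assume that $n$ is large. Note that $\alpha,\beta\ge\varepsilon$. Fix $\theta>0$ much smaller than $\varepsilon^2$, and approximate $\alpha$ within $\theta$ by a rational from a fixed finite set. For every large $\Lambda$, Proposition~\ref{prop:border} gives $p,d,q$ with
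\[
(\ln p,\ln d,\ln q)=\Lambda\cdot\bigl((\alpha,\alpha\beta,\beta)+O(\theta)\bigr)
\]
and border rank $(1+o(1))pq$. Round $d$ down to a power of two. We have $d=o(p)$ and $d=o(q)$, so $g=o(pq)$ in Lemma~\ref{lem:complete}. Put $R_0=pq+g$. Fix $\Lambda\ge1/\theta$ so large that $4\le d<p$ and $(g/R_0)^\theta\le1/6$. From now on, $T_0$ and its identity are constants of the algorithm.

\medskip\noindent\textit{Evaluating a power of $T_0$.}
Both inputs of $T_0$ have dimension at most $R_0$. Clear the denominators in its identity, and apply the tensor powers of its three linear maps one factor at a time (Yates' method). This makes $O(L)$ passes over at most $R_0^L$ polynomials in $\xi$ of degree $O(L)$, and $R_0^L$ products of such polynomials. Extracting one coefficient and dividing by the cleared denominator gives each output exactly. So $T_0^{\otimes L}$ is evaluated in $O(R_0^LL^2)$ operations, on integers of $O(b+L)$ bits. The same holds for $E_Z(2)\otimes T_0^{\otimes L}$, which is the sum of two evaluations on independent inputs.

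\medskip\noindent\textit{Finding matrix products in this power.}
In $E_Z(2)\otimes T_0$, set $y_0=0$ in the first copy of $T_0$ and $y=0$ in the second. What remains is the direct sum
\begin{equation}\label{eq:split}
\mm{p,d,q}\oplus\mm{g,1,1}.
\end{equation}
Thus a factor $2$ of inner dimension pays for separating the two parts of $T_0$, and the first part returns a factor $d$.

Call a word over $\{1,2\}$ \emph{admissible} if, in each of its prefixes, at most a fraction $\theta$ of the letters are $2$. We claim that, after setting variables to zero and discarding outputs, $E_Z(2)\otimes T_0^{\otimes L}$ becomes the direct sum over the admissible words $w$ of length $L$ of
\[
\mm{r_w,d_w,c_w}=\mm{p^jg^{L-j},\ 2d^j/2^L,\ q^j},
\]
where $j$ is the number of letters $1$ in $w$. This follows by induction on $L$. Indeed, $d_w$ is an even integer for admissible $w$, so~(\ref{eq:split}) applies to each summand when it is multiplied by $T_0$. The positions of the inputs and outputs are computed along the way, in $O(L)$ operations each.

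The ratio $r_wc_w/R_0^L$ is the probability of $w$ when the letters are independent and equal to $2$ with probability $g/R_0$. Such a word fails to be admissible with probability at most $\sum_{l\ge1}2^l(g/R_0)^{\theta l}\le1/2$. Hence, for every $L$,
\begin{equation}\label{eq:half}
\sum_wr_wc_w\ge R_0^L/2 .
\end{equation}

\medskip\noindent\textit{Tiling.}
Take $L=\lfloor(1-\varepsilon)(\ln n)/\Lambda\rfloor$. By the choice of $\theta$, the admissible words satisfy
\[
r_w\le p^Lg^{\theta L}\le r,\qquad \sum_wc_w\le(2q)^L\le c,\qquad d_w\ge d^{(1-\theta)L}2^{-L}\ge D .
\]
One evaluation therefore computes, for every $w$ at once, an arbitrary $r_w\times c_w$ block of the required product. With $J$ evaluations, the word $w$ covers
\[
\Bigl\lfloor\frac J{\lceil r/r_w\rceil}\Bigr\rfloor c_w\ge\frac{Jr_wc_w}{2r}-c_w
\]
full columns. By~(\ref{eq:half}), $J=\lceil8n/R_0^L\rceil$ evaluations cover all $c$ columns. Inequality~(\ref{eq:half}) also gives $R_0^L\le2n$. The total cost is $O(JR_0^LL^2)=O(n\log^2n)$.
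\end{proof}

\section{Hashing a set of tuples}\label{sec:hash}

The answers of a query may be very sparse among all $k$-tuples. We compress them into a table of linear size, hashing the coordinates separately except for a short common part. The lengths of the separate hash values follow the chain rule, as in Slepian--Wolf coding~\cite{SW73}. A map \emph{isolates} $\tu x$ in $S$ if no other element of $S$ has the same image.

\begin{lemma}\label{lem:hash}
Fix $k\ge1$ and $\varepsilon>0$. Given $S\subseteq[N]^k$ of cardinality $s\ge1$, one can compute in time $O((N+s)\log2s)$ maps $h_i:[N]\to\F_2^{e_i}$ and $g_i:[N]\to\F_2^{e_0}$, for $i\in[k]$, such that:
\begin{enumerate}
\item $2^{e_0}=O(s^\varepsilon)$ and $2^{e_0+e_1+\dots+e_k}=O(s)$;
\item the map $H(\tu x)=\bigl(h_1(x_1),\dots,h_k(x_k),\sum_ig_i(x_i)\bigr)$ isolates $\Omega(s)$ elements of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
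For $\tu x\in S$ and $J\subseteq[k]$, let $\phi_J(\tu x)$ be the fraction of $S$ that agrees with $\tu x$ on $J$. Let $\rho_i=\phi_{[i]}/\phi_{[i-1]}$, so that $\prod_i\rho_i(\tu x)=1/s$. For $J\subseteq[i-1]$, the mean over $S$ of $\phi_{J\cup\{i\}}/(\phi_J\rho_i)$ is
\[
\sum_{(x_1,\dots,x_i)}\phi_{[i-1]}\cdot\frac{\phi_{J\cup\{i\}}}{\phi_J}\le1,
\]
where the sum is over the prefixes that occur in $S$. There are fewer than $2^k$ pairs $(i,J)$. By Markov's inequality, at least half of the tuples have all these ratios at most $K=2^{k+1}$. Such a tuple satisfies $\phi_J\le K^k\prod_{i\in J}\rho_i$ for every $J$.

For these tuples, round each $\log_2(1/\rho_i)$ down to a multiple of $\lceil(\varepsilon/k)\log_22s\rceil$. Only $O(1)$ vectors arise. Let $(e_1,\dots,e_k)$ be the most frequent one, and $G$ the set of the $\Omega(s)$ tuples that produce it. Write $e_J=\sum_{i\in J}e_i$. Then
\[
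\Omega(s^{1-\varepsilon})\le2^{e_{[k]}}\le s,\qquad \phi_J(\tu x)\le K^k2^{-e_J}\quad\text{for }\tu x\in G.
\]
Take the least $e_0$ such that $M=2^{e_0+e_{[k]}}\ge2^{k+1}K^ks$. This gives item~1. All these data are computed by radix sort in time $O(N+s)$.

Choose the maps uniformly at random. Two distinct tuples that agree exactly on $J$ collide with probability $2^{e_J}/M$. So the expected number of tuples that collide with a given $\tu x\in G$ is at most $\sum_Js\,\phi_J(\tu x)2^{e_J}/M\le1/2$. To get item~2, it suffices to find maps for which the number of colliding pairs of distinct tuples in $G\times S$ is at most its expectation.

We use conditional expectations, one bit of $H$ at a time. A bit has the form $\sum_{i\in I}b_i(x_i)$, where $I$ is a singleton or $[k]$. Fix the values $b_i(a)$ by increasing $i$, and for each $i$ by increasing $a$. Consider a pair $\tu x,\tu x'$ that agrees on the earlier bits and differs exactly on a set $E$ of coordinates. If $E$ misses $I$, the current bit does not affect the pair. Otherwise let $i=\max(E\cap I)$. The pair agrees on the current bit with conditional probability $1/2$ until both $b_i(x_i)$ and $b_i(x'_i)$ are fixed. At that moment, the partial sums up to $i$ decide the outcome. The probability of agreeing on all later bits depends only on $E$.

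So to choose $b_i(a)$ it is enough to count, for each $\tu x$ with $x_i=a$, the tuples $\tu x'$ with $x_i'<a$ and the same earlier bits, classified by $E$, by partial sum and by membership in $G$. Maintain counters of the tuples with $x'_i<a$, indexed by the earlier bits, a set $J$, the projection on $J$, the partial sum and membership in $G$. Their addresses are prepared by radix sort. Inclusion--exclusion over $J$ gives the required counts in constant time per tuple. Each of the $O(\log2s)$ bits thus costs $O(N+s)$.
\end{proof}

\section{The complexity of acyclic queries}\label{sec:main}

Let $Q(y_1,\dots,y_k)\in\ACQ^{\ne,+}$. We replace its inequalities by nonnegative weights; squares are used in a similar way to detect paths in~\cite{BDH18}. For $\tu a\in[N]^k$, put
\[
\Phi(\tu a)=\sum_\sigma\ \prod_{(x\ne x')\text{ in }Q}(\sigma(x)-\sigma(x'))^2,
\]
where $\sigma$ ranges over the assignments that satisfy the relational atoms and the comparisons and that send $\tu y$ to $\tu a$. Then $0\le\Phi(\tu a)\le N^{O(1)}$, and $Q(\db)$ is the support of $\Phi$. We first compute compressed versions of $\Phi$.

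\bigskip
\noindent\textsc{Table}\\
\begin{tabular}{rp{10cm}}
\textbf{Input:}&$Q$, $\db$, and maps $h_i:[N]\to[n_i]$ and $w_i:[N]\to\{-1,1\}$ for $i\in[k]$.\\
\textbf{Parameter:}&$|Q|$.\\
\textbf{Output:}&for each $\tu j\in[n_1]\times\dots\times[n_k]$, the sum of $\Phi(\tu a)\prod_iw_i(a_i)$ over the $\tu a$ such that $h_i(a_i)=j_i$ for all $i$.
\end{tabular}

\begin{lemma}\label{lem:table}
Let $n=n_1\cdots n_k$. Problem \textsc{Table} can be solved
\begin{enumerate}
\item in time $O(Nn/n_i+n)$, for any $i\in[k]$;
\item in time $O((Nn^{7/9+\varepsilon}+n)\log^22n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Q$ has $m$ inequalities, the product of squares expands into $3^m$ terms, each a product of weights on single variables. We treat the terms separately. Attach each variable, with its weight, to one node of the join tree that contains it. Filter the tuples of each node by the conditions internal to its atom. The \emph{volume} of a set of nodes is the product of the $n_i$ of the free variables attached to them.

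Root the tree. For a tuple $\tau$ of a node $v$, let $F_v(\tau)$ be the array of the weighted sums of the extensions of $\tau$ to the subtree of $v$, indexed by the values $h_i(y_i)$ of the free variables attached to that subtree. For a child $v'$ of $v$, let $G_{v'}(\tau)$ be the sum of the $F_{v'}(\tau')$ over the tuples $\tau'$ compatible with $\tau$. Then $F_v(\tau)$ is the tensor product of the $G_{v'}(\tau)$ and of one unit vector for each free variable attached to $v$, multiplied by the weights attached to $v$.

Sort the tuples of $v$ and $v'$ by the shared variables, and then by the compared variable if the edge carries a comparison. The tuples compatible with $\tau$ form an interval, so prefix sums give all the $G_{v'}(\tau)$. A subtree of volume $n'$ is therefore processed in time $O(Nn')$.

1. Take as root the node to which $y_i$ is attached, and leave out the unit vector of $y_i$. Add the array of each root tuple, which has size $n/n_i$, to the appropriate slice of the output.

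2. If some $n_i\ge n^{1/3}$, use item~1. Otherwise take as root a weighted centroid $v$, so that the subtree of each child has volume at most $n^{1/2}$. These subtrees and the free variables attached to $v$ are items of volume at most $n^{1/2}$, and the product of their volumes is $n$. Split them into two groups of volumes $r,c\in[n^{1/3},n^{2/3}]$. To do so, take an item of volume at least $n^{1/3}$ alone if there is one; otherwise add items until the volume reaches $n^{1/3}$.

For each tuple $\tau$ of $v$, we have $F_v(\tau)=F'(\tau)\otimes F''(\tau)$, with factors of sizes $r$ and $c$. All these factors are computed in time $O(Nn^{2/3})$. The output $\sum_\tau F'(\tau)\otimes F''(\tau)$ is a matrix product with $r$ rows, $c$ columns and inner dimension at most $N$. In the notation of Theorem~\ref{thm:thin}, $\alpha\beta\ge2/9$. Cut the inner dimension into blocks of size $\lfloor n^{2/9-\varepsilon}\rfloor$ and apply that theorem to each block.
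\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$, there is a function $f$ such that the $\ACQ^{\ne,+}$ query problem can be solved deterministically in time
\[
f(|Q|)\cdot\bigl(N\,t^{7/9+\varepsilon}+t\log^32t\bigr),
\]
and also in time $f(|Q|)\cdot\bigl(N^{9/2+\varepsilon}+t\log^32t\bigr)$. The number $t$ need not be known in advance.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:table}(1), with $h_i$ the identity and the other maps constant, we compute in time $O(N)$ the set $D_i$ of the values that $y_i$ takes in the answers. This settles the case of an empty result. It also settles Boolean queries, by making one variable free.

Since $|D_i|\le t$, replacing values by their ranks in the $D_i$ encodes each answer as a string of $O(\log2t)$ bits. Let $P_l$ be the set of the prefixes of length $l$ of these strings. We compute $P_1,P_2,\dots$ in turn.

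A prefix of length $l$ is a tuple $\pi(\tu a)=(\pi_1(a_1),\dots,\pi_k(a_k))$ of truncated ranks. We view it in $[2N]^k$, and define $\pi_i$ arbitrarily outside $D_i$. Put $\Psi(\tu x)=\sum_{\pi(\tu a)=\tu x}\Phi(\tu a)$. As $\Phi\ge0$, the support of $\Psi$ is $P_l$. It is contained in the set $S_0$ of the one-bit extensions of $P_{l-1}$, which has at most $2t$ elements. So it suffices to compute $\Psi$ on $S_0$.

Let $S\subseteq S_0$ be the set where $\Psi$ is still unknown, and let $s=|S|$. Repeat the following round until $S$ is empty.
\begin{enumerate}
\item Compute the map $H$ of Lemma~\ref{lem:hash} for $S$.
\item For each $\chi\in\F_2^{e_0}$, solve \textsc{Table} with the maps $h_i\circ\pi_i$ and the weights $w_i(a)=(-1)^{\chi\cdot g_i(\pi_i(a))}$.
\item Apply the inverse Walsh--Hadamard transform in $\chi$. This gives the sum of $\Psi$ over each fibre of $H$.
\item Subtract the known values of $\Psi$ on $S_0\setminus S$ from their fibres.
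\item For each $\tu x$ isolated in $S$, read $\Psi(\tu x)$ from its fibre, and remove $\tu x$ from $S$.
\end{enumerate}
Step~2 makes $O(s^\varepsilon)$ calls, with tables of total size $O(s)$. So steps 1, 2, 3 and 5 cost $O((Ns^{7/9+2\varepsilon}+s)\log^22s)$. Step~4 costs $O(t)$. The value of $s$ decreases geometrically, so there are $O(\log2t)$ rounds, and $P_l$ is found in time $O((Nt^{7/9+2\varepsilon}+t)\log^22t)$.

Summing over $l$ gives $O(Nt^{7/9+3\varepsilon}+t\log^32t)$. Finally, for $\gamma=2/9-3\varepsilon$ we have $Nt^{1-\gamma}\le N^{1/\gamma}+t$. Both bounds follow by starting with a smaller $\varepsilon$.
\end{proof}

\section{Enumeration of the answers}\label{sec:enum}

A general reduction from enumeration to listing is given in~\cite{BFW26}. The direct argument below also controls the order of the answers and the space.

\begin{corollary}\label{cor:enum}
For every $\varepsilon>0$, the answers of an $\ACQ^{\ne,+}$ query can be enumerated in lexicographic order with delay $O(\log^3N)$. The preprocessing time and the total space are $O(N^{9/2+\varepsilon})$.
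\end{corollary}

\begin{proof}
Let $M=\lceil N^{9/2+\varepsilon/3}\rceil$ and $b=\lceil N^{\varepsilon/3}\rceil$. For each free variable, add an atom relating it to its $O(1)$ digits in base $b$, and make the digits free instead. The query stays in the class and the order is unchanged. So assume that each free variable takes at most $b$ values.

Let $Q_i$ be the query in which only $y_1,\dots,y_i$ are free. For each $i$, keep a sorted buffer of answers of $Q_i$. The buffer of $Q_0$ initially holds the empty tuple, unless there is no answer. When an answer of $Q_i$ is requested and its buffer is empty, refill the buffer as follows.

Request the next $M$ answers of $Q_{i-1}$, or all those that remain. They span a lexicographic interval, which is a disjoint union of $O(k)$ products of intervals. Each product is described by unary atoms. List the answers of $Q_i$ in these products by Theorem~\ref{thm:main}, and sort them by radix sort.

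Every answer of $Q_{i-1}$ has between $1$ and $b$ extensions. So a refill produces at most $Mb$ tuples, and at least as many as it consumes. It costs $O(\log^3N)$ per tuple produced, plus $O(M)$ for the last refill of each level. A sequence of $j$ requests at level $i$ produces at most $j+Mb$ tuples there, and hence consumes at most that many from level $i-1$. By induction on $i$, any $j$ consecutive requests at level $k$ cost $O((j+Mb)\log^3N)$.

During the preprocessing, compute the first $Mb$ answers. Then print each block of $Mb$ answers at a regular pace while computing the next block. The delay is $O(\log^3N)$. The preprocessing time and the space are $O(Mb\log^3N)$.
\end{proof}

As an application, consider the acyclic subgraph isomorphism problem of~\cite{DG06}, where only some vertices of the pattern are to be reported.

\begin{corollary}
Fix a forest $F$ with $k$ marked vertices, and let $G$ be a graph. The distinct $k$-tuples to which the marked vertices are sent by injective homomorphisms from $F$ to $G$ can be enumerated with delay $O(\log^3|G|)$, after preprocessing in time $O(|G|^{9/2+\varepsilon})$.
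\end{corollary}

\begin{proof}
Use one atom for each edge of $F$ and one inequality for each pair of its vertices. Quantify the unmarked vertices and apply Corollary~\ref{cor:enum}.
\end{proof}

\section{Conclusion: summary and open problems}

The table compares the bounds that hold for all acyclic queries with exponents independent of the query. Factors that depend only on $|Q|$ and $\varepsilon$ are omitted.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
&\textbf{Total time}&\textbf{Preprocessing}&\textbf{Delay}\\\hline\hline
\cite{DG06}&$Nt$&$N$&$N$\\\hline
\cite{BFW26}&$\widetilde O(N^{17.42}+t)$&$\widetilde O(N^{17.42})$&$\mathrm{polylog}\,N$\\\hline
This paper&$Nt^{7/9+\varepsilon}+t\log^3t$&$N^{9/2+\varepsilon}$&$\log^3N$\\\hline
\end{tabular}
\end{center}

Vassilevska Williams has announced arithmetic lower bounds that match Uzna\'nski's exponents~\cite{VW26}. We do not use them. They imply that the exponent $\alpha\beta$ in Theorem~\ref{thm:thin} is the best possible, so that $9/2$ cannot be lowered merely by using a faster matrix product in Lemma~\ref{lem:table}. We have not proved that $9/2$ is optimal for query evaluation itself. Two questions remain.

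\begin{itemize}
\item What is the least preprocessing exponent that allows polylogarithmic delay? Under the $k$-clique hypothesis it is at least $\omega/(3-\omega)$~\cite{BFW26}, which is $3$ if $\omega=9/4$.
\item Can the delay be made constant with a preprocessing exponent independent of the query? This question of~\cite{BFW26} stays open. In our bound, two logarithms come from the matrix product and one from the refinement of prefixes.
\end{itemize}

\begin{thebibliography}{KMRS14}

\bibitem[ABFK24]{ABFK24}
A.~Abboud, K.~Bringmann, N.~Fischer, and M.~K\"unnemann.
The time complexity of fully sparse matrix multiplication.
In \emph{SODA}, 2024.

\bibitem[ANOS19]{ANOS19}
M.~Abo Khamis, H.~Q. Ngo, D.~Olteanu, and D.~Suciu.
Boolean tensor decomposition for conjunctive queries with negation.
In \emph{ICDT}, 2019.

\bibitem[BCS97]{BCS97}
P.~B\"urgisser, M.~Clausen, and M.~A. Shokrollahi.
\emph{Algebraic Complexity Theory}. Springer, 1997.

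\bibitem[BDG07]{BDG07}
G.~Bagan, A.~Durand, and E.~Grandjean.
On acyclic conjunctive queries and constant delay enumeration.
In \emph{CSL}, 2007.

\bibitem[BDH18]{BDH18}
C.~Brand, H.~Dell, and T.~Husfeldt.
Extensor-coding. In \emph{STOC}, 2018.

\bibitem[BFW26]{BFW26}
K.~Bringmann, N.~Fischer, and Y.~Wang.
Efficiently listing projected trees, and equivalence of listing and enumeration.
arXiv:2606.02183, 2026.

\bibitem[Cop82]{Cop82}
D.~Coppersmith.
Rapid multiplication of rectangular matrices.
\emph{SIAM J. Comput.}, 11(3):467--471, 1982.

\bibitem[CW82]{CW82}
D.~Coppersmith and S.~Winograd.
On the asymptotic complexity of matrix multiplication.
\emph{SIAM J. Comput.}, 11(3):472--492, 1982.

\bibitem[DG06]{DG06}
A.~Durand and E.~Grandjean.
The complexity of acyclic conjunctive queries revisited.
arXiv:cs/0605008, 2006.

\bibitem[DZFK24]{DZFK24}
S.~Deep, H.~Zhao, A.~Z. Fan, and P.~Koutris.
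Output-sensitive conjunctive query evaluation.
\emph{Proc. ACM Manag. Data}, 2024.

\bibitem[Hu25]{Hu25}
X.~Hu.
Output-optimal algorithms for join-aggregate queries.
\emph{Proc. ACM Manag. Data}, 2025. arXiv:2406.05536.

\bibitem[KMRS14]{KMRS14}
P.~Koutris, T.~Milo, S.~Roy, and D.~Suciu.
Answering conjunctive queries with inequalities.
arXiv:1412.3869, 2014.

\bibitem[OBC26]{OBC26}
\emph{Optimal bilinear complexity for thin rectangular matrix multiplication}.
arXiv:2612.07975, 2026.

\bibitem[Ope26]{Ope26}
OpenAI.
An upper bound of 9/4 for the matrix multiplication exponent.
Preprint, github.com/openai/math, 2026.

\bibitem[Pag13]{Pag13}
R.~Pagh.
Compressed matrix multiplication.
\emph{ACM Trans. Comput. Theory}, 5(3), 2013.

\bibitem[PY99]{PY99}
C.~Papadimitriou and M.~Yannakakis.
On the complexity of database queries.
\emph{J. Comput. Syst. Sci.}, 58(3):407--427, 1999.

\bibitem[RKW26]{RKW26}
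\emph{Rectangular $k$-wise matrix multiplication, triangle listing, and unified fine-grained refutations}.
arXiv:2612.27091, 2026.

\bibitem[SW73]{SW73}
D.~Slepian and J.~K. Wolf.
Noiseless coding of correlated information sources.
\emph{IEEE Trans. Inf. Theory}, 19(4):471--480, 1973.

\bibitem[Uzn26]{Uzn26}
P.~Uzna\'nski.
Rectangular matrix multiplication from polynomial products.
arXiv:2610.10494, 2026.

\bibitem[VW26]{VW26}
V.~Vassilevska Williams.
Preprint, 2026, as reported in arXiv:2612.07975 and arXiv:2612.21213.

\bibitem[Wil14]{Wil14}
R.~Williams.
New algorithms and lower bounds for circuits with linear threshold gates.
arXiv:1401.2444, 2014.

\bibitem[Yan81]{Yan81}
M.~Yannakakis.
Algorithms for acyclic database schemes.
In \emph{VLDB}, pages 82--94, 1981.

\bibitem[ZDFK26]{ZDFK26}
H.~Zhao, S.~Deep, S.~Frisk, and P.~Koutris.
Output-sensitive entropic inequalities and algorithms.
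arXiv:2612.19349, 2026.

\end{thebibliography}

\end{document}
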